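\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{quoted}{Local uniqueness theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

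\begin{center}
{\large\bf The X-ray transform on homogeneous Riemannian manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper concerns the determination of a function of compact support on a homogeneous Riemannian manifold $M=G/H$ from its integrals over the geodesics which tend to infinity. Here $G$ is any connected Lie group, $H$ is a compact subgroup, and the invariant metric is arbitrary.

We prove that the function is determined whenever $M$ has one end. For manifolds with two ends the statement is false in general. No assumption is made about curvature, conjugate points, trapped geodesics or totally geodesic submanifolds. The main step is a study of the conjugate locus of $G/H$ when $G$ is a simple group or a group of Euclidean motions.

\medskip
\noindent\emph{Notation.} Lie algebras are denoted by German letters, $o=eH$, and $C_c(M)$ is the space of continuous functions of compact support. Vectors and covectors are identified by means of the metric. For a unit vector $v$, $\gamma_v$ is the geodesic with $\gamma_v'(0)=v$. For $\xi\perp v$, $J_{v,\xi}$ is the Jacobi field along $\gamma_v$ with $J(0)=0$, $J'(0)=\xi$. A \emph{line} is a geodesic which minimizes the distance between any two of its points.

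\section{The injectivity problem on $M=G/H$}

A geodesic $\gamma:\RR\to M$ is said to be \emph{escaping} if it is a proper map. The X-ray transform of $f\in C_c(M)$ is the function
\begin{equation}\label{xray}
\hat f(\gamma)=\int_{-\infty}^{\infty}f(\gamma(t))\,dt
\end{equation}
on the set of escaping geodesics. For the Euclidean plane it was inverted by Radon \cite{Ra}. Injectivity and support theorems were obtained by Helgason \cite{He} for symmetric spaces of the noncompact type and by Rouvi\`ere \cite{Ro} for Damek--Ricci spaces. These spaces have no conjugate points.

Peyerimhoff and Samiou \cite{PS1,PS2} took up the problem for homogeneous spaces with conjugate points. They proved injectivity, with a support theorem, when $M$ contains a closed totally geodesic Euclidean or hyperbolic plane, and for all simply connected $2$-step nilpotent groups. These seem to be the most general results on homogeneous spaces so far. The theorems for simple manifolds (see \cite{Sh}) and for manifolds with a convex foliation \cite{UV} require convexity properties which a homogeneous space need not have. Already $\PSL(2,\RR)$ with a left invariant metric has closed geodesics.

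\begin{theorem}\label{main}
Let $G$ be a connected Lie group which is neither compact nor the direct product of $\RR$ and a compact group. Let $H\subset G$ be a compact subgroup and give $M=G/H$ any $G$-invariant Riemannian metric. If $f\in C_c(M)$ and $\hat f(\gamma)=0$ for all escaping geodesics $\gamma$, then $f=0$.
\end{theorem}

The hypothesis on $G$ cannot be weakened. For $G$ compact no geodesic escapes. If $G=\RR\times K$ with $K$ compact, then $M=\RR\times K/H$. For a product metric, a function of the first variable with integral zero lies in the kernel of (\ref{xray}), as noted in \cite{PS2} for $\RR\times\mathbf S^2$. Since $\RR\times K/H$ has two ends, we obtain the following by taking for $G$ the identity component of the isometry group.

\begin{corollary}
The X-ray transform is injective on $C_c(M)$ for every connected homogeneous Riemannian manifold $M$ with one end.
\end{corollary}

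This covers, for example, all left invariant metrics on connected noncompact semisimple groups and on simply connected solvable groups of dimension $>1$.

The proof uses Holmgren's principle in the microlocal form brought into integral geometry by Boman and Quinto \cite{BQ} and applied to geodesics in \cite{SU,Kr,MST}. For this one needs a geodesic, orthogonal to a normal of $\supp f$, with two properties. All its neighbors must escape, since otherwise (\ref{xray}) says nothing about them. Also, the singularity of $f$ must not be cancelled at a conjugate point (compare \cite{MSU}). In \S\S3--4 we reduce the search for such a geodesic to a short list of groups. For some of them a line will do (\S\S5--6). For the others we find an open set of escaping geodesics (\S7). These may have conjugate points, and in \S\S8--9 we show that the conjugate points cannot obstruct all normals of a compact set.

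\section{Normals and Riemannian submersions}

Let $S$ be a closed subset of a manifold. A covector $\xi\neq0$ at $x\in S$ is a \emph{normal} of $S$ if $\xi=\pm d\varphi(x)$ for a smooth function $\varphi$ whose restriction to $S$ has a local maximum at $x$. We write $N(S)$ for the set of normals. It is nonempty if the manifold is connected and $S$ is a nonempty proper subset (\cite{Ho}, \S8.5).

We shall use the following case of a theorem of Mazzucchelli, Salo and Tzou.

\begin{quoted}[\cite{MST}, Theorems 1.2 and 1.3]
Let $c_z$ $(z\in Z)$ be an analytic family of properly embedded arcs in an oriented analytic Riemannian manifold $X$. Assume that $\dim Z\geq\dim X\geq2$ and that $(z,t)\to c_z(t)$ is a submersion. Fix $z_0\in Z$, and for $\eta\neq0$ conormal to $c_{z_0}$ at $c_{z_0}(t)$ put
\[
\lambda(t,\eta)=\eta\circ\partial_zc_z(t)|_{z=z_0}\in T^*_{z_0}Z .
\]
Assume the Bolker condition: $\lambda$ is an immersion at $(0,\eta_0)$ and takes the value $\lambda(0,\eta_0)$ only once. If $f\in C_c(X)$ has integral zero over $c_z$ for all $z$ near $z_0$, then $\eta_0$ is not a normal of $\supp f$.
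\end{quoted}

Let us say that a complete Riemannian manifold $B$ has \emph{property} (P) if for each compact $S\neq\emptyset$ in $B$ there exist a normal $\xi$ of $S$, a unit vector $v\perp\xi$ at the same point and a number $T>0$ such that:
\begin{itemize}
\item[(i)] For all $w$ in a neighborhood of $v$ in the unit tangent bundle, $\gamma_w$ is escaping and $\gamma_w(t)\notin S$ for $|t|\geq T$.
\item[(ii)] On $[-T,T]$ the geodesic $\gamma_v$ is injective and $J_{v,\xi}$ vanishes only at $t=0$.
\end{itemize}

\begin{proposition}\label{lift}
Let $\pi:M\to B$ be an analytic Riemannian submersion of complete analytic manifolds. If $B$ has property {\rm(P)}, the X-ray transform is injective on $C_c(M)$.
\end{proposition}

\begin{proof}
Suppose $\hat f=0$ but $f\neq0$. Choose $\xi,v,T$ for $S=\pi(\supp f)$, and a point of $\supp f$ above the foot point of $\xi$. At this point $\eta_0=\pi^*\xi$ is a normal of $\supp f$. Let $z_0$ be the horizontal lift of $v$ there.

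The geodesic flow preserves the bundle of horizontal unit vectors. In this bundle let $Z$ be a small analytic hypersurface through $z_0$, transversal to the flow, and put $c_z=\gamma_z$. Then $\dim Z=\dim M+\dim B-2\geq\dim M$, and $(z,t)\to c_z(t)$ is a submersion. By (i) each $c_z$ is escaping and misses $\supp f$ for $|t|\geq T$. Let $X$ be a thin tube around the embedded arc $c_{z_0}(-T,T)$, bounded at its ends by two transversal disks. Multiplying $f$ by a cutoff function equal to $1$ near the arc, we get a function in $C_c(X)$ whose integrals over the nearby $c_z$ vanish. It remains to verify the Bolker condition.

Suppose $\lambda(t,\eta)=\lambda(0,\eta_0)$. This means that
\begin{equation}\label{mirror}
\eta(I(t))=\eta_0(I(0))
\end{equation}
for the variation field $I$ of every variation of $c_{z_0}$ through horizontal unit speed geodesics. Variations with a fixed projection to $B$ give vertical fields $I$, with $I(t)$ an arbitrary vertical vector. Hence $\eta=\pi^*\eta_1$, and (\ref{mirror}) gives $\eta_1(I(t))=\xi(I(0))$ for all Jacobi fields $I$ orthogonal to $\gamma_v$. Put $J=J_{v,\xi}$ and take $I(t)=0$, $I'(t)=J(t)$. Since $\langle I,J'\rangle-\langle I',J\rangle$ is constant,
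\[
0=\xi(I(0))=-|J(t)|^2 .
\]
Thus $t=0$ by (ii), and then $\eta=\eta_0$ by (\ref{mirror}).

Next let $(t(s),\eta(s))$ be a curve through $(0,\eta_0)$ such that $\eta(s)(I(t(s)))$ has derivative $0$ at $s=0$ for all $I$ in (\ref{mirror}). The field with $I(0)=0$, $I'(0)=\eta_0$ gives $t'(0)=0$. Since $I(0)$ can be arbitrary, $\eta'(0)=0$ follows. So $\lambda$ is an immersion at $(0,\eta_0)$, and the local uniqueness theorem gives a contradiction.
\end{proof}

Call a geodesic $\gamma_v$ \emph{stable} if $d(\gamma_w(0),\gamma_w(t))\to\infty$ as $|t|\to\infty$, uniformly for $w$ near $v$. This does not depend on the initial point and is preserved by isometries.

\begin{lemma}\label{line}
Suppose $B=G/H$ contains a stable line $\gamma$ such that each compact set is disjoint from some translate of $\gamma$. Then $B$ has property {\rm(P)}.
\end{lemma}

\begin{proof}
A line is injective and has no conjugate points. So it suffices to find a translate of $\gamma$ orthogonal to a normal of $S$. The set $\Omega=\{g\in G: g\cdot\gamma\hbox{ meets }S\}$ is closed, nonempty and different from $G$, so it has a normal. Translating $\gamma$, we may assume that this normal is $d\varphi(e)$, where $\varphi|\Omega$ has a local maximum at $e$, and that $x=\gamma(0)\in S$.

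The isotropy group of $x$ lies in $\Omega$, so $d\varphi(e)$ defines a covector $\xi\neq0$ at $x$. Choose $\sigma(y)\in G$, smooth in $y$ near $x$, with $\sigma(y)\cdot x=y$ and $\sigma(x)=e$. Since $\sigma(y)\in\Omega$ for $y\in S$, the covector $\xi=d(\varphi\circ\sigma)(x)$ is a normal of $S$. Since $\sigma(\gamma(t))^{-1}\in\Omega$ for all small $t$, we have $\xi(\gamma'(0))=0$.
\end{proof}

\section{Quotients of the group $G$}

Call a connected Lie group \emph{narrow} if it has a compact normal subgroup $K$ with quotient $\{e\}$ or $\RR$. Then $K$ is connected. In the second case an $\Ad(K)$-invariant complement to $\fk$ is centralized by $K$, so the group is $\RR\times K$. Thus the narrow groups are those excluded in Theorem~\ref{main}. Below, $V$ denotes a nonzero Euclidean vector space and $\MM_0(2)=\RR^2\rtimes\SO(2)$.

\begin{proposition}\label{list}
A connected Lie group which is not narrow has a quotient of one of the following types.
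\begin{itemize}
\item[\rm(A)] $\RR^2$, $\MM_0(2)$ or $\PSL(2,\RR)$.
\item[\rm(B)] $V\rtimes L$, where $L\subset\RR^+\times\SO(V)$ is closed, connected and noncompact.
\item[\rm(C)] $V\rtimes K$, where $K\subset\SO(V)$ is closed, connected and irreducible, and $\dim V\geq3$.
\item[\rm(D)] A noncompact simple group with trivial center, other than $\PSL(2,\RR)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that all semisimple quotients are compact. Take a quotient $Q$ of least dimension which is not narrow. Dividing by the largest compact normal subgroup, we may assume that $Q$ has no compact normal subgroup $\neq\{e\}$. Since $Q$ is not semisimple, it has a closed connected abelian normal subgroup $\neq\{e\}$, and this must be a vector group. Let $V$ be a minimal nonzero $Q$-invariant subspace of it.

The group $Q/V$ is narrow; let $K$ be its compact factor. The preimage of $K$ in $Q$ splits as $V\rtimes K$, and any two complements to $V$ in it are conjugate under $V$ (\cite{Hoc}, Ch.~III). Suppose $K$ acts trivially on $V$. Then $K$ is normal in $Q$, hence trivial. Now $Q=V$ would give $Q=\RR$ by the minimality of $V$, so $Q=V\rtimes\RR$. Suppose on the other hand that $K$ acts nontrivially. Then it has no fixed vector $\neq0$, and by the conjugacy just mentioned the normalizer of $K$ is a complement to $V$ in $Q$. In both cases $Q=V\rtimes(Q/V)$.

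The image $L$ of $Q/V$ in $\mathbf{GL}(V)$ is irreducible. It is generated by the image of $K$ and a central one-parameter group, possibly trivial. By Schur's lemma the latter has the form $e^{t(a+bI)}$, where $b=0$ or $I^2=-1$. Hence, for a suitable inner product, $L$ is a closed subgroup of $\RR^+\times\SO(V)$. If $L$ is trivial, then $Q=\RR^2$. Otherwise the quotient $V\rtimes L$ of $Q$ is $\MM_0(2)$ or of type (B) or (C).
\end{proof}

In \S\S5--8, $G$ is one of the groups in this list, $H$ is a compact \emph{connected} subgroup, and $B=G/H$ carries an invariant metric. Each $Y\in\fg$ induces a Killing field $x\to Y(x)$. We identify a tangent vector $u$ at $x$ with its \emph{momentum}, the linear form $Y\to\langle u,Y(x)\rangle$ on $\fg$. Then every tangent space becomes a subspace
\[
T_x\subset\fg^*
\]
with its own norm $|\cdot|_x$, and $G$ acts on tangent vectors by the coadjoint representation. Along a geodesic, $\gamma'(t)$ is a constant element of $\fg^*$.

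For $G$ simple let $q$ be the quadratic form on $\fg^*$ dual to the Killing form. For $G=\MM_0(2)$ or $G$ of type (C) let $q(\mu)$ be the squared length of the restriction $\mu|V$. In each case $q$ is $G$-invariant. We define $\mu^\sharp\in\fg$ by $\nu(\mu^\sharp)=q(\mu,\nu)$ for $\nu\in\fg^*$.

\section{The groups $\RR^2$, $\MM_0(2)$ and $\PSL(2,\RR)$}

\begin{proposition}\label{typeA}
For $G$ of type {\rm(A)} the space $B$ has property {\rm(P)}.
\end{proposition}

\begin{proof}
If $\dim B=2$, then $B$ is a Euclidean or hyperbolic plane and Lemma~\ref{line} applies. Otherwise $B=G$ is $\MM_0(2)$ or $\PSL(2,\RR)$. There is then a maximal compact subgroup $K$ for which the usual decomposition $\fg=\fk+\fp$ is orthogonal for the given metric. For $\MM_0(2)$ take for $\fk$ the orthogonal complement of $\fp=\RR^2$. For $\PSL(2,\RR)$ diagonalize the metric and the Killing form simultaneously.

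Give the plane $G/K$ the metric $(\ ,\ )$ defined by the Euclidean or the Killing form on $\fp$, and let $\rho:G\to G/K$ be the projection. Define the positive operator $A$ on $\fp$ by $\langle A\,\cdot,\cdot\rangle=(\cdot,\cdot)$, and let $a>0$ be its least eigenvalue.

Let $\gamma$ be a geodesic with momentum $\mu$, where $q(\mu)>0$, and let $X$ be the Killing field on $G/K$ induced by $\mu^\sharp$. Translated to the origin by $g^{-1}$, the vector $X(gK)$ becomes the $\fp$-component $u$ of $\Ad(g^{-1})\mu^\sharp$. Thus $(X,X)\geq q(\mu)$ everywhere. For $g=\gamma(t)$ the velocity of $\rho\circ\gamma$ becomes $Au$, because $\fk\perp\fp$.

For a Killing field without zeros on a surface the form $(X,\cdot)/(X,X)$ is closed. Write it as $d\tau$. Then
\[
|d\tau|\leq q(\mu)^{-1/2},\qquad
\frac{d}{dt}\,\tau(\rho(\gamma(t)))=\frac{(Au,u)}{(u,u)}\geq a .
\]
As $\rho$ is Lipschitz, all geodesics with $q(\mu)>0$ are stable.

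Finally let $Y\in\fp$ maximize $b^2=(Y,Y)$ subject to $\langle Y,Y\rangle=1$. Then $\rho$ has Lipschitz constant $b$ and maps $\exp tY$ to a geodesic of speed $b$ in $G/K$. Hence $\exp tY$ is a line, and it can be translated off any compact set. Its momentum vanishes on $\fk$, so it has $q>0$. Lemma~\ref{line} now applies.
\end{proof}

\section{Groups of similarities}

\begin{proposition}\label{typeB}
For $G$ of type {\rm(B)} the space $B$ has property {\rm(P)}.
\end{proposition}

\begin{proof}
The group $G=V\rtimes L$ acts properly and transitively on the hyperbolic upper half space $V\times\RR^+$, and we may assume that $H$ fixes $(0,1)$. The resulting equivariant map
\[
\rho=(y,e^s):B\to V\times\RR^+
\]
is a proper Lipschitz quasi-isometry. The function $s$ comes from a homomorphism $G\to\RR$, whose differential we denote by $\sigma\in\fg^*$. We scale the metric so that $|ds|=1$.

Take a hyperbolic geodesic with both endpoints in $V$, and join points of $B$ lying far out above its two ends by minimizing segments. By the stability of quasi-geodesics (\cite{BH}, III.H.1.7) a subsequence converges to a line $\gamma$ whose image under $\rho$ stays at bounded distance from the hyperbolic geodesic. Along $\gamma$ the function $y$ is bounded and $s\leq s_0$ for some $s_0$. In particular, $\gamma$ can be translated off any compact set.

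Follow the gradient of $s$ from $\gamma(t)$ up to the level $s_0$. Since $|dy|=O(e^s)$, we arrive in a compact set independent of $t$. As $\gamma$ minimizes, $|t|\leq\hbox{const}-s(\gamma(t))$. So the nonnegative function $1+(s\circ\gamma)'$ is integrable on $(0,\infty)$, and
\begin{equation}\label{down}
(s\circ\gamma)'(t_k)\to-1\quad\hbox{for some sequence }t_k\to\infty .
\end{equation}

Now consider any geodesic $g(t)\cdot o$, with momentum $\mu$. We choose the lift so that $Z=g^{-1}g'$ lies in a fixed complement to $\fh$; then $Z$ is bounded independently of the geodesic. The unit vector $\nu(t)=\mu\circ\Ad g(t)\in T_o$ satisfies
\[
\nu'=\nu\circ\ad Z,\qquad s'=\langle\nu,\sigma\rangle .
\]
Let $\alpha(t)$ be the length of $\nu|V$, and $\beta(t)$ the length of $(\nu+\sigma)|\fl$ for an $\Ad(L)$-invariant inner product on $\fl$. Then $\alpha$ is a constant multiple of $e^s$. The $\fl$-component of $Z$ acts on $\fl^*$ by a skew map which kills $\sigma$, so $|\beta'|\leq C\alpha$ almost everywhere, with $C$ a fixed constant.

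Choose $\delta>0$ such that $\alpha+\beta\leq\delta$ implies $s'\leq-\frac12$. Suppose
\begin{equation}\label{trap}
\alpha(t_0)+\beta(t_0)<\delta/(1+2C).
\end{equation}
For $t\geq t_0$, as long as $\alpha+\beta\leq\delta$, we have $\alpha(t)\leq\alpha(t_0)e^{-(t-t_0)/2}$ and $\beta(t)\leq\beta(t_0)+2C\alpha(t_0)$. Hence $\alpha+\beta<\delta$ and $s'\leq-\frac12$ for all $t\geq t_0$.

For our line, (\ref{down}) gives $\nu(t_k)\to-\sigma$, so the open condition (\ref{trap}) holds at some time. The same is true with the orientation reversed. Thus $\gamma$ is stable and Lemma~\ref{line} applies.
\end{proof}

\section{Escaping geodesics for motion groups and simple groups}

In this section and the next $G$ is of type (C) or (D). Fix a maximal compact subgroup $K\supset H$; in type (C) we take its fixed point as the origin of $V$. The form $q$ is positive definite on the annihilator $\fk^\perp\subset T_o$. Hence the maximum $c$ of $q$ on the unit tangent bundle is positive.

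Extremizing the Killing form against the metric is the known way of producing homogeneous geodesics \cite{KS}. The following lemma is a stability statement of the energy--Casimir type familiar in mechanics.

\begin{lemma}\label{escape}
There are $\epsilon,\kappa>0$ such that all unit vectors $v$ in the open set $U=\{q>c-\epsilon\}$ satisfy
\begin{equation}\label{linear}
d(\gamma_v(t_1),\gamma_v(t_2))\geq\kappa|t_1-t_2|,\qquad t_1,t_2\in\RR .
\end{equation}
\end{lemma}

\begin{proof}
The set $U$ is invariant under $G$ and under the geodesic flow, so we may take $t_1=0$ and $\gamma_v(0)=o$. Assume $\epsilon<c/2$. The map $u\to u^\sharp(x)$ is the symmetric operator on $T_x$ which represents $q$, and $c$ is its largest eigenvalue. Therefore $|u^\sharp(x)/c-u|\leq C\sqrt\epsilon$ for $u\in U\cap T_x$, with $C$ independent of $\epsilon$. Put $X=v^\sharp/c$. By conservation of momentum the curve $\exp(-tX)\cdot\gamma_v(t)$ has speed at most $C\sqrt\epsilon$, so
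\[
d(\gamma_v(t),\exp tX\cdot o)\leq C\sqrt\epsilon\,|t| .
\]
It now suffices to prove $d(o,\exp tX\cdot o)\geq2\kappa|t|$ with $\kappa$ independent of $v$ and $\epsilon$.

In type (C), $\exp tX$ is the translation by $tX$, where $|X|^2\geq1/(2c)$, and the projection $B\to G/K=V$ is Lipschitz. In type (D), $\Tr(\ad X)^2\geq1/(2c)$. So $\ad X$ has eigenvalues $\pm\lambda$ with $(\mathrm{Re}\,\lambda)^2\geq1/(2c\dim\fg)$. For a $K$-invariant norm on $\fg$ the function $gH\to\log\|\Ad g\|$ is Lipschitz on $B$ and vanishes at $o$, and at $\exp tX\cdot o$ it is at least $|t\,\mathrm{Re}\,\lambda|$. This proves the estimate in both cases.
\end{proof}

\begin{lemma}\label{normal}
Each compact $S\neq\emptyset$ in $B$ has a normal $\xi$ with $q(\xi)>0$ which is orthogonal to a vector in $U$.
\end{lemma}

\begin{proof}
Let $v_0\in T_o$ be a unit vector with $q(v_0)=c$ and put $X=v_0^\sharp$, so that $X(o)=cv_0$. In type (C) let $\Psi(g)$ be the squared distance in $V$ from $0$ to the straight line $g(\RR X)$. In type (D) let $\Psi(g)=|\Ad(g)X|^2$, where $|Y|^2=-\Tr(\ad Y\ad\theta Y)$ and $\theta$ is the Cartan involution for $K$. In both cases
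\begin{equation}\label{psi}
\Psi(kg\exp tX)=\Psi(g),\qquad k\in K,\ t\in\RR .
\end{equation}

The function $\Psi$ is unbounded. In type (D) this holds because the elements with bounded adjoint orbit form a proper ideal. Moreover $\Psi$ has at most one critical value. In type (C) it is $0$. In type (D), at a critical point $X'=\Ad(g)X$ commutes with $\theta X'$. Then $\ad X'$ is a normal operator and $\Psi(g)=\sum|\lambda_j|^2$, the $\lambda_j$ being the eigenvalues of $\ad X$.

The assertion is unchanged if $S$ is translated. So we may assume that the maximum of $\Psi$ on $\{g:g\cdot o\in S\}$ is attained at a noncritical point $g_0$. The linear form
\[
\xi(Y)=\frac{d}{dt}\Psi(\exp(tY)g_0)\Big|_{t=0}
\]
vanishes on the isotropy algebra of $x=g_0\cdot o$. With $\sigma$ as in Lemma~\ref{line}, the function $\Psi(\sigma(y)g_0)$ shows that $\xi$ is a normal of $S$ at $x$. By (\ref{psi}), $\xi\in\fk^\perp$, so $q(\xi)>0$. Also $\xi(\Ad(g_0)X)=0$, which means $\xi\perp g_0\cdot v_0$.
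\end{proof}

The next lemma fails for $\MM_0(2)$ and $\PSL(2,\RR)$, which is why they were treated separately.

\begin{lemma}\label{codim}
Let $\xi\in\fg^*$, $q(\xi)>0$. If $\fa\subset\fg$ is a subspace with $\xi(\fa)=0$ and $\xi([\fa,\fa])=0$, then $\fa$ has codimension $\geq3$.
\end{lemma}

\begin{proof}
Put $\omega(Y,Z)=\xi([Y,Z])$. By the invariance of $q$, the element $\xi^\sharp$ lies in the radical of $\omega$. It is not in $\fa$, since $\xi(\xi^\sharp)=q(\xi)$. So $\fa+\RR\xi^\sharp$ is a strictly larger isotropic subspace, and it suffices to show that $\omega$ has rank $\geq4$.

In type (C), $V$ is isotropic, and its pairing with $\fk$ has rank equal to the dimension of the orbit $K\cdot\xi^\sharp$. This orbit spans $V$, so $K$ acts on it faithfully by isometries. If its dimension were $\leq1$, then $K$ would be abelian and $\dim V\leq2$. Hence $\omega$ has rank $\geq4$.

In type (D) the rank is that of $\ad\xi^\sharp$. The semisimple part $X_s$ of $\xi^\sharp$ is not $0$. Taking a Cartan subalgebra containing $X_s$, we see that the rank is at least the number of roots which do not vanish on $X_s$. Suppose these are only $\pm\alpha$. Reflection in $\alpha$ then shows that all other roots are orthogonal to $\alpha$. So the real element $X_s$ lies in a three-dimensional ideal of the complexification of $\fg$. This forces $\fg=\mathfrak{sl}(2,\RR)$, which is excluded.
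\end{proof}

\section{The conjugate locus of $B=G/H$}

Let $n=\dim B$; by Lemma~\ref{codim} with $\fa=\fh$ we have $n\geq3$. Let $\Exp:T_o\to B$ be the exponential map. For $w\in T_o$ and $x=\Exp w$ we have, as relations in $\fg^*$,
\begin{gather}
w\in T_x,\qquad |w|_x=|w|_o,\label{mom}\\
\ker d\Exp_w=\{\eta\in T_x:\eta\perp d\Exp_w(T_o)\}.\label{ker}
\end{gather}
The first is conservation of momentum. For the second, let $J$ be a Jacobi field along $\Exp tw$ with $J(0)=J(1)=0$. Its Wronskians with the Killing fields show that $J'(0)$ and $J'(1)$ have the same momentum. Its Wronskians with the Jacobi fields vanishing at $0$ show that $J'(1)\perp d\Exp_w(T_o)$. This gives one inclusion, and the dimensions agree.

The \emph{conjugate locus} is the analytic set in $T_o$ where $d\Exp$ is singular. Call a point of it \emph{regular} if near that point the locus is an analytic hypersurface, transversal to the rays from $0$, on which the multiplicity $m=\dim\ker d\Exp_w$ is constant. Conjugate points on a ray are isolated. Hence, by stratification of analytic sets \cite{BM}, the nonregular points lie in countably many connected analytic submanifolds $N_j$ of dimension $\leq n-2$. The components of the set of regular points will be called \emph{sheets}. They are countable in number, and each is invariant under the connected group $H$.

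We need a theorem of Warner (\cite{Wa}, Theorem 3.2): \emph{at a regular conjugate point of multiplicity $m\geq2$, the kernel of $d\Exp$ is tangent to the conjugate locus.}

Let $\Lambda$ be a sheet with $m\geq2$. By Warner's theorem $\Exp|\Lambda$ has constant rank $n-1-m$. For $w\in\Lambda$ and $x=\Exp w$ put
\[
F(w)=\{\eta\in T_x:\eta\perp d\Exp_w(T_w\Lambda)\}\subset\fg^* .
\]
This subspace has dimension $m+1$ and depends analytically on $w$. It is locally constant along the fibers of $\Exp|\Lambda$, and by (\ref{ker}) it contains their tangent spaces.

\begin{lemma}\label{sphere}
We have $F(w)\subset T_o$, and the norms $|\cdot|_o$ and $|\cdot|_x$ are proportional on $F(w)$.
\end{lemma}

\begin{proof}
The fiber through $w$ has dimension $m$, and near $w$ it lies in the affine space $w+F(w)\subset T_x$. By the Gauss lemma $|\cdot|_o$ is locally constant on it, and by (\ref{mom}) so is $|\cdot|_x$. Thus near $w$ the fiber is an open piece of a sphere in $w+F(w)$ for the norm $|\cdot|_x$. Its tangent spaces span $F(w)$, so $F(w)\subset T_o$. The quadratic polynomial $|\cdot|_o^2-|w|_o^2$ on $w+F(w)$ vanishes on this piece, so it is a multiple of the equation of the sphere. Comparing quadratic terms proves the lemma.
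\end{proof}

To each sheet with $m\geq2$ we now attach the $H$-invariant subspace
\[
E_\Lambda=\bigcap_{w\in\Lambda}F(w)\subset T_o .
\]
Call $\xi\in T_o$ \emph{obstructed} if $q(\xi)>0$ and $J_{v,\xi}$ has a zero $t\neq0$ for all $v$ in a nonempty open subset of the unit sphere of the hyperplane $\xi^\perp\subset T_o$.

\begin{lemma}\label{count}
The obstructed vectors lie in the union of the spaces $E_\Lambda$ and countably many $H$-invariant one-dimensional subspaces of $T_o$.
\end{lemma}

\begin{proof}
Let $\xi$ be obstructed. Since $J_{v,\xi}(t)=t\,d\Exp_{tv}(\xi)$, the proper analytic subset $\{w:d\Exp_w(\xi)=0\}$ of $\xi^\perp$ meets $\RR v$ for an open set of directions $v$. So it contains a connected analytic submanifold $A$ of dimension $n-2$ whose radial projection to the unit sphere of $\xi^\perp$ is a local diffeomorphism.

Suppose first that $A$ contains a regular conjugate point. Shrinking $A$, we may assume that it lies in a sheet $\Lambda$. On the manifold $\{(w,g)\in A\times G:g\cdot o=\Exp w\}$ consider the right invariant Maurer--Cartan form $dg\,g^{-1}$. Its values at $(w,g)$ make up the space
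\[
\fa=\{Y\in\fg:Y(x)\in d\Exp_w(T_wA)\},\qquad x=\Exp w .
\]
By (\ref{ker}) the form $\xi(dg\,g^{-1})$ vanishes identically, and hence so does its differential. That is, $\xi(\fa)=\xi([\fa,\fa])=0$. By Lemma~\ref{codim}, $d\Exp_w(T_wA)$ has codimension $\geq3$ in $T_x$. Since
\[
T_o=T_wA+\RR w+\RR\xi,\qquad d\Exp_w(\xi)=0,
\]
we conclude that $m\geq2$.

Now $\xi\in F(w)$ for $w\in A$. The vector $\xi$ is tangent to the fibers of $\Exp|\Lambda$ along $A$, but not tangent to the hypersurface $A$ of $\Lambda$. So the local fibers through $A$ fill an open subset of $\Lambda$, and $\xi\in F(w)$ there. By analyticity $\xi\in E_\Lambda$.

If $A$ contains no regular point, some $A\cap N_j$ has positive $(n-2)$-dimensional measure. Then $N_j\subset\xi^\perp$ by analyticity, and $N_j$ spans $\xi^\perp$. Thus $\RR\xi$ is determined by $j$. So the subspaces $\RR\xi$, with $\xi$ obstructed and in no $E_\Lambda$, form a countable set. The connected group $H$ permutes them and therefore preserves each.
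\end{proof}

Let us call $B=G/H$ \emph{reduced} if there is no compact connected subgroup $L$, properly containing $H$, such that $G/H\to G/L$ is a Riemannian submersion for some invariant metric on $G/L$.

\begin{lemma}\label{generate}
Suppose $B$ is reduced. Let $E$ be one of the subspaces in Lemma~{\rm\ref{count}}, $\fd\subset\fg$ its annihilator, and $\fl$ the subalgebra generated by $\fd$. Then $\fl^\perp$ contains no $\xi$ with $q(\xi)>0$.
\end{lemma}

\begin{proof}
Suppose it does. Since $\fl^\perp\subset E$, Lemma~\ref{codim} gives $\dim E\geq3$, so $E=E_\Lambda$ for some sheet $\Lambda$. Let $L$ be the connected subgroup with Lie algebra $\fl$. It contains $H$ because $\fh\subset\fd$.

We first prove that $L$ preserves $|\cdot|_o$ on $\fl^\perp$. The manifold
\[
\widetilde\Lambda=\{(w,g)\in\Lambda\times G:g\cdot o=\Exp w\}
\]
is connected. The values of $dg\,g^{-1}$ at $(w,g)$ form the annihilator of $F(w)$, so together they span $\fd$. Fix $(w_0,g_0)\in\widetilde\Lambda$. Then $l=gg_0^{-1}\in L$ for all $(w,g)\in\widetilde\Lambda$, and in particular $l$ preserves $\fl^\perp$. Also $l$ maps $T_{g_0\cdot o}$ isometrically onto $T_{g\cdot o}$. Since $\fl^\perp\subset F(w_0)\cap F(w)$, Lemma~\ref{sphere} shows that $l$ acts on $(\fl^\perp,|\cdot|_o)$ as a similarity. It preserves the nonzero form $q|\fl^\perp$, so it is an isometry. Thus the closed subgroup of $G$ preserving $\fl^\perp$ and its norm contains all the elements $gg_0^{-1}$. Its Lie algebra then contains $\fd$, hence $\fl$.

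Next we prove that $L$ has compact closure. By duality $\fl$ acts on $\fg/\fl$ by skew maps; let $\fn$ be the kernel of this action. For $Y\in\fn$ and $Z_i\in\fg$, the inner product
\[
\langle[[Y,Z_1],Z_2],Z_3\rangle ,
\]
taken in $\fg/\fl$, is skew in $Z_2,Z_3$ and, by the Jacobi identity, symmetric in $Z_1,Z_2$. Hence it is $0$, and $\fn$ is an ideal in $\fg$. A nonzero ideal contains $V$ in type (C) and equals $\fg$ in type (D). As $\xi(\fn)=0$ and $q(\xi)>0$, we get $\fn=0$.

So $\fl$ embeds in $\mathfrak{so}(\fg/\fl)$, and it acts by skew maps on $\fl$ as well. Consequently the Killing form of $\fg$ is negative definite on $\fl$, and $\fl$ has an invariant complement in $\fg$. It follows that $\Ad(L)$ is bounded. In type (D), $\Ad$ is an isomorphism onto a closed linear group. In type (C), a bound on $\Ad g$ bounds the translation part of $g$, since $\fk$ annihilates no vector $\neq0$ in $V$. In both cases the closure $\bar L$ is compact.

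The group $\bar L$ preserves the norm $|\cdot|_o$ on the annihilator of its Lie algebra. This defines an invariant metric on $G/\bar L$ for which $G/H\to G/\bar L$ is a Riemannian submersion. Since $B$ is reduced, $\bar L=H$. Thus $\fd=\fh$ and $E_\Lambda=T_o$, so $m=n-1$. Then $\Lambda$ is an open piece of a sphere $|w|=r$, and $\Exp$ is constant on it. By analyticity $\Exp$ maps the whole sphere to one point. No geodesic from $o$ can then minimize beyond length $r$, so $B$ is compact. This contradiction proves the lemma.
\end{proof}

\section{Completion of the proof}

The normals of a closed set satisfy an integrability condition, going back to Bony \cite{Bo} (see \cite{Ho}, Theorem 8.5.9 and Corollary 8.5.10): \emph{if two smooth real functions on $T^*B\setminus0$ vanish on $N(S)$, then so does their Poisson bracket.} Using cutoff functions, we may replace $N(S)$ here by its intersection with any open set.

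\begin{proposition}\label{typeCD}
If $G$ is of type {\rm(C)} or {\rm(D)}, $H$ is connected and $B=G/H$ is reduced, then $B$ has property {\rm(P)}.
\end{proposition}

\begin{proof}
Suppose (P) fails for the compact set $S$. Let $\mathcal O$ be the open set of covectors $\xi$ with $q(\xi)>0$ which are orthogonal to some vector in $U$. By Lemma~\ref{normal} it meets $N(S)$.

Put $T=1+\kappa^{-1}\mathrm{diam}\,S$. Let $\xi\in N(S)\cap\mathcal O$ and $v\in U\cap\xi^\perp$. By (\ref{linear}), condition (i) in (P) holds and $\gamma_v$ is injective. Hence $J_{v,\xi}$ must have a zero with $r_0\leq|t|\leq T$, where $r_0>0$ is a lower bound for the injectivity radius. The existence of such a zero for every $v\in U\cap\xi^\perp$ is a closed condition on $\xi\in\mathcal O$. Indeed, if $\xi_k\to\xi$, each such $v$ is a limit of vectors $v_k\in U\cap\xi_k^\perp$. Therefore each element of
\[
\Sigma=\overline{N(S)}\cap\mathcal O
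\]
is a $G$-translate of an obstructed vector.

By Lemma~\ref{count}, the nonempty locally compact space $\Sigma$ is covered by countably many closed subbundles $G\cdot E$ of $T^*B$. By Baire's theorem there are one such $E$ and an open set $W\subset\mathcal O$ with
\[
\emptyset\neq N(S)\cap W\subset G\cdot E .
\]
Let $\fd$ and $\fl$ be as in Lemma~\ref{generate}. The annihilator of $G\cdot E$ is the invariant distribution defined by $\fd/\fh$. For each vector field $Z$ in this distribution, the function $\xi\to\xi(Z)$ vanishes on $N(S)\cap W$. By Bony's theorem the same holds for iterated brackets of such fields, and these span the distribution defined by $\fl/\fh$. Translating an element of $N(S)\cap W$ to $o$, we obtain $\xi\in\fl^\perp$ with $q(\xi)>0$. This contradicts Lemma~\ref{generate}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Let $H_0$ be the identity component of $H$. The lift of $f$ to the finite cover $G/H_0$ has compact support and vanishing X-ray transform. So we may assume $H$ connected.

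Let $Q$ be a quotient of $G$ given by Proposition~\ref{list}, and $H_1$ the image of $H$ in $Q$. The quotient inner product on the tangent space of $Q/H_1$ at the origin is $H_1$-invariant. So $M\to Q/H_1$ is a Riemannian submersion for a $Q$-invariant metric. In types (C) and (D) we go on enlarging $H_1$ until the space is reduced; the dimension drops at each step. We obtain an analytic Riemannian submersion $M\to B$, where $B$ has property (P) by Proposition~\ref{typeA}, \ref{typeB} or \ref{typeCD}. Proposition~\ref{lift} gives $f=0$.
\end{proof}

\begin{remark}
Together with the example in \S2, the theorem determines the coset spaces $G/H$ on which the X-ray transform is injective for all invariant metrics: they are precisely those with one end. On a space $\RR\times K/H$ there may also be invariant metrics which are not Riemannian products. For these individual metrics we do not decide the question.
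\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. IH\'ES} 67 (1988), 5--42.

\bibitem{BQ} J. Boman and E. T. Quinto, Support theorems for real-analytic Radon transforms, \emph{Duke Math. J.} 55 (1987), 943--948.

\bibitem{Bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{He} S. Helgason, The X-ray transform on a symmetric space, in \emph{Global Differential Geometry and Global Analysis}, Lecture Notes in Math. 838, Springer, 1981, 145--148.

\bibitem{Hoc} G. Hochschild, \emph{The Structure of Lie Groups}, Holden-Day, 1965.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

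\bibitem{KS} O. Kowalski and J. Szenthe, On the existence of homogeneous geodesics in homogeneous Riemannian manifolds, \emph{Geom. Dedicata} 81 (2000), 209--214.

\bibitem{Kr} V. Krishnan, A support theorem for the geodesic ray transform on functions, \emph{J. Fourier Anal. Appl.} 15 (2009), 515--520.

\bibitem{MST} M. Mazzucchelli, M. Salo and L. Tzou, A general support theorem for analytic double fibration transforms, arXiv:2306.05906.

\bibitem{MSU} F. Monard, P. Stefanov and G. Uhlmann, The geodesic ray transform on Riemannian surfaces with conjugate points, \emph{Comm. Math. Phys.} 337 (2015), 1491--1513.

\bibitem{PS1} N. Peyerimhoff and E. Samiou, The X-ray transform on 2-step nilpotent Lie groups of higher rank, arXiv:1601.04614.

\bibitem{PS2} N. Peyerimhoff and E. Samiou, A support theorem for the X-ray transform on manifolds with plane covers, arXiv:1801.06472.

\bibitem{Ra} J. Radon, \"Uber die Bestimmung von Funktionen durch ihre Integralwerte l\"angs gewisser Mannigfaltigkeiten, \emph{Ber. Verh. S\"achs. Akad. Wiss. Leipzig} 69 (1917), 262--277.

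\bibitem{Ro} F. Rouvi\`ere, X-ray transform on Damek--Ricci spaces, \emph{Inverse Probl. Imaging} 4 (2010), 713--720.

\bibitem{Sh} V. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, 1994.

\bibitem{SU} P. Stefanov and G. Uhlmann, Integral geometry of tensor fields on a class of non-simple Riemannian manifolds, \emph{Amer. J. Math.} 130 (2008), 239--268.

\bibitem{UV} G. Uhlmann and A. Vasy, The inverse problem for the local geodesic ray transform, \emph{Invent. Math.} 205 (2016), 83--120.

\bibitem{Wa} F. W. Warner, The conjugate locus of a Riemannian manifold, \emph{Amer. J. Math.} 87 (1965), 575--604.

\end{thebibliography}

\end{document}
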